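# All-order logarithmic corrections to $W^+W^-$ production at a $\gamma\gamma$ collider

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Tests of the $W$ self couplings in $\gamma\gamma\to W^+W^-$ require a reliable Standard Model cross section at TeV energies. The survey [1] presents the complete $\mathcal O(\alpha)$ correction [2,3], with real photon and $Z$ emission included. At 2 TeV it is $-5\%$ for the total cross section and $-45\%$ in the central region, and higher orders are left open. Later complete calculations for this reaction are also of $\mathcal O(\alpha)$ [4].

Beyond that order, virtual corrections at fixed angle have been resummed [5–8], up to next-to-next-to-leading logarithms, and their two leading two-loop logarithms are automated [9]. Real weak boson emission has been resummed for observables inclusive in all radiation [10,11]. It has also been resummed at leading logarithmic accuracy for one emitted boson of given type [12], and it is simulated by electroweak showers [13]. None of these gives the subleading logarithms for the observable of [1], which accepts neutral bosons but no additional $W$. The total cross section lies in the Regge regime, where little is known about cross sections beyond one loop [14].

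This paper treats
$$\gamma\gamma\to W^+W^-+X,$$
where $X$ is any number of photons and $Z$ bosons. Each Higgs boson in $X$ is given a weight $h$. Thus $h=0$ is the observable of [1], and $h=1$ accepts all neutral bosons. Heavy bosons are taken stable, and QED radiation below the weak scale is summed inclusively. We write
$$M=M_W,\qquad a=\frac{g^2}{4\pi^2}=\frac{\alpha}{\pi s_W^2},\qquad L=\ln\frac{s}{M^2}.$$

Two results are obtained, both new to our knowledge:

- For the total cross section, all terms $a^nL^n$ are summed in closed form (Sections 2 and 3).
- For transverse pair production with an angular cut, all terms $a^nL^{2n}$ and $a^nL^{2n-1}$ are summed (Section 4). Section 5 gives the two-loop coefficients.

The derivations start from the standard multi-Regge and soft-collinear factorization formulas, which are stated where they are used.

## 2. $\gamma\gamma\to W^+W^-+X$ total cross section

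For any photon helicities, the leading logarithms sum to a pure power:
$$\boxed{\;\sigma=\sigma_0\left(\frac{s}{M^2}\right)^{-(3-h)a/4},\qquad \sigma_0=\frac{8\pi\alpha^2}{M^2}.\;}\tag{2.1}$$
No expansion in the mixing angle or in $M_Z-M_W$ is involved.

The input is the electroweak multi-Regge amplitude of Bartels, Lipatov and Peters [15, Eqs. (22), (26), (27), (31), (43), (64)]. A photon couples to a single reggeon only by turning into a $W$ of the same helicity, with strength $e$. The exchanged line can lose its charge only by emitting another $W$. For our final states, therefore, every exchange is a reggeized $W$.

Let $k_0,\dots,k_n$ be the transverse momenta of the exchanges, and let $D_i=k_i^2+M^2$. Let $\Delta y_i$ be the rapidity intervals they span, with $\sum_i\Delta y_i=L$. Up to a phase,
$$A_n=2se^2\prod_{i=0}^n\frac{e^{\omega(k_i)\Delta y_i}}{D_i}\prod_{i=1}^nV_i ,\tag{2.2}$$
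$$2\omega(k)=-aD\sum_{V=\gamma,Z}w_V\int\frac{d^2k'}{\pi}\,\frac{1}{D'\,[(k-k')^2+m_V^2]} .\tag{2.3}$$
Here $w_\gamma=s_W^2$ and $w_Z=c_W^2$, and $m_\gamma$ is an infrared regulator.

The Higgs vertex is $gM$. A vector boson of momentum $q=x_1p_1+x_2p_2+q_\perp$, emitted between exchanges $k$ and $k'$, has the vertex $g\sqrt{w_V}\,C\cdot\epsilon^*$, where
$$C=-(k+k')_\perp+x_1p_1\Big(1-\frac{2D}{m_T^2}\Big)-x_2p_2\Big(1-\frac{2D'}{m_T^2}\Big)$$
and $m_T^2=sx_1x_2=(k-k')^2+m_V^2$. Since $q\cdot C=0$, the polarization sum is
$$-C^2=(k+k')^2+m_T^2-2D-2D'+\frac{4DD'}{m_T^2}=\frac{4DD'}{m_T^2}-4M^2+m_V^2 .$$

The cross section in this region is
$$d\sigma_n=\frac{|A_n|^2}{16\pi^2s^2}\,d^2k_0\prod_{i=1}^n\frac{dy_i\,d^2k_i}{16\pi^3}.$$
We add the two charge assignments, integrate over the ordered rapidities and sum over $n$. With the measure $d^2k/\pi$, the result is
$$\sigma=\sigma_0\langle\psi|e^{LK}|\psi\rangle,\qquad \psi(k)=\frac MD,\qquad\langle\psi|\psi\rangle=1,\tag{2.4}$$
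where $K=2\omega+K_\gamma+K_Z+hK_H$ and
$$K_V(k,k')=aw_V\left[\frac1{(k-k')^2+m_V^2}-\Big(1-\frac{m_V^2}{4M^2}\Big)\psi(k)\psi(k')\right],\qquad K_H(k,k')=\frac a4\,\psi(k)\psi(k').\tag{2.5}$$

Now apply $K$ to $\psi$. By (2.3), the first terms of $K_\gamma$ and $K_Z$ cancel $2\omega\psi$ at every $k$. All the remaining terms are multiples of the projector on $\psi$. Using $w_\gamma+w_Z=1$ and $c_W^2M_Z^2=M^2$, we find for $m_\gamma\to0$
$$K\psi=a\Big(-1+\frac14+\frac h4\Big)\psi .\tag{2.6}$$
Inserting this in (2.4) gives (2.1).

The cancellation is the bootstrap mechanism of [16]. For $h=1$ the eigenvalue $-a/2$ is the value at $t=0$ of the neutral trajectory $\omega_n$ of [15]. What is added here is that this eigenfunction solves a physical cross section with a veto on further $W$'s, and that it remains an eigenfunction for every $h$.

In [3, Eq. (5.18)] the total $\mathcal O(\alpha)$ correction was estimated from the $SU(2)$ trajectory as $-aL/2$. Equation (2.1) shows that this coefficient holds when $W^+W^-H$ is included. For the quantity computed in [1,3] the coefficient is $-3a/4$.

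## 3. Associated $Z$ and Higgs boson production

The growth of the three-boson cross sections at tree level was studied in [17]. Equation (2.6) determines three properties of the final state to all orders in $aL$.

First, leaving $k_0$ unintegrated in (2.4) gives $d\sigma/dk_0^2=\sigma M^2/D_0^2$. At fixed $k_0$, the transverse momentum spectrum of either $W$ therefore keeps its Born shape.

Second, expanding (2.1) in $h$ gives the cross section with exactly $m$ Higgs bosons:
$$\sigma_m=\sigma_0\,e^{-3aL/4}\,\frac{(aL/4)^m}{m!}.\tag{3.1}$$
The Higgs multiplicity is Poisson distributed.

Third, the mean number of $Z$ bosons is linear in $L$. To see this, replace $K_Z$ by $\zeta K_Z$ and differentiate $\ln\sigma$ at $\zeta=1$. Since $K$ is symmetric and $\psi$ is an eigenfunction, $\langle n_Z\rangle=L\langle\psi|K_Z|\psi\rangle$.

To evaluate the matrix element, put $q^2=2M^2(\cosh\rho-1)$ for $q=k-k'$, and $M_Z^2=2M^2(1-\cos\phi)$. One Feynman parameter gives
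$$\int\frac{d^2k}{\pi}\,\psi(k)\psi(k-q)=\frac{\rho}{\sinh\rho}.$$
The remaining integral is $\int_0^\infty\rho\,d\rho/(\cosh\rho-\cos\phi)=2\,\mathrm{Cl}_2(\phi)/\sin\phi$, where $\mathrm{Cl}_2$ is the Clausen function. Hence
$$\langle n_Z\rangle=ac_W^2\left[\frac{2\,\mathrm{Cl}_2(\phi)}{\sin\phi}-\cos^2\frac\phi2\right]L\simeq1.47\,ac_W^2L .\tag{3.2}$$

## 4. $\gamma\gamma\to W^+W^-+X$ in the central region

As in [1], both $W$'s must now lie at polar angles between $\theta_0$ and $\pi-\theta_0$, with no cut on their energies. We consider hard scattering of four transverse gauge bosons through an angle $\theta$ in this interval. Define
$$\tau=-\frac ts=\sin^2\frac\theta2,\qquad\bar\tau=1-\tau,\qquad\eta=\ln\cot\frac\theta2,\qquad\eta_0=\ln\cot\frac{\theta_0}2,$$
$$\Lambda=4(\cot^2\theta_0-\cot^2\theta),\qquad F=\ln\Lambda-\eta_0\sin^2\theta,\qquad G=2\bar\tau\ln\tau+2\tau\ln\bar\tau .$$
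The running coupling and the Sudakov exponent are
$$a(\ell)=\frac a{1+\beta a\ell},\qquad\beta=\frac{19}{24},\qquad S=\int_0^L(L-\ell)\,a(\ell)\,d\ell .$$

All terms $a^nL^{2n}$ and $a^nL^{2n-1}$ are contained in
$$\boxed{\;\frac{d\sigma}{d\sigma^{\rm Born}}=e^{-2S}\left[(1-aLG)\,P(L)^2+a(F+G)\,N(L)P(L)\int_0^LP(\ell)\,d\ell\right].\;}\tag{4.1}$$
Here $P$ is the probability that the jet of a transverse $W^\pm$ contains exactly one $W$. Likewise $N$ is the probability that the jet of a $W^3$ contains none. In both, fermions are vetoed and Higgs bosons carry the weight $h$. The two functions are determined by (4.3) below.

**Factorization.** We use three standard ingredients.

1. *Virtual corrections* [6]. The Born term is taken with the coupling $a(L)$. Each transverse $SU(2)$ gauge leg multiplies the cross section by $e^{-S+\beta aL}$. The remaining logarithms come from soft exchange between pairs of legs.

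2. *Coherent branching* [18]. Collinear radiation is a Markov process ordered in angle. A parton of energy $E$ at angle $\vartheta$ has the evolution variable $\ell=\ln(E^2\vartheta^2/M^2)$. Per unit squared charge, it emits a soft boson of energy $E'$ with probability $\frac12a(\ell')\,d\ell\,d\ell'$, where $\ell'=\ln(E'^2\vartheta^2/M^2)$. That boson starts its own jet at $\ell'$. The nonsingular parts of the splitting functions may be evaluated with both daughters at $\ell$.

3. *Soft radiation at wide angle.* One such boson, real or virtual, costs a factor $aL$, so it is needed only once. It is described by the eikonal current of the four hard legs, and a real one starts its own jet. Subjet rates in QCD are organized in the same way [19].

Symmetry breaking enters only through the lower limit $\ell'>0$, for the following reasons.

- A soft boson with $k_T\gtrsim M$ forms in a time $E'/k_T^2\ll E/M^2$. Its emitter therefore still has the couplings of the symmetric theory.
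- The massive eikonal spectrum, including longitudinal polarization, is $dk_T^2/(k_T^2+M^2)$. Its integral equals that of the massless spectrum cut at $k_T=M$, with no constant left over.
- Photons and $Z$ bosons with $k_T\lesssim M$ do not change the number of $W$'s. Their real and virtual contributions cancel, so neither $m_\gamma$ nor $M_Z/M$ appears.

Finally, a sum over final $\gamma$ and $Z_T$ equals a sum over $W^3$ and $B$.

**Jet functions.** For distinct isospin indices $i,j,k$, the splitting $W^i\to W^jW^k$ has the probability
$$a\,d\ell\,dz\left[\frac1z+\frac1{1-z}-2+z(1-z)\right].$$
Its nonsingular part integrates to $-\frac{11}6a\,d\ell$. Splitting into the twelve fermion doublets has probability $a\,d\ell$, and splitting into the Higgs doublet has probability $\frac1{24}a\,d\ell$. These three terms add to $-\beta a\,d\ell$, in agreement with the virtual factor above.

Write $\varphi^\pm$ and $\chi$ for $W_L^\pm$ and $Z_L$. The scalar rate is shared equally between $\varphi^+H$ and $\varphi^+\chi$ for a $W^+$, and between $\varphi^+\varphi^-$ and $H\chi$ for a $W^3$. Let $\Phi_+$ be the analogue of $P$ for $\varphi^\pm$, and let $\Phi_H,\Phi_\chi$ be the analogues of $N$. Define
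$$\langle f\rangle=\frac12\int_0^\ell a(\ell')f(\ell')\,d\ell',\qquad r=\frac{s_W^2}{c_W^2}.\tag{4.2}$$
Conditioning on the branching at the largest angle gives
$$\begin{aligned}
N'&=\big(\beta a-2\langle1\rangle\big)N+\tfrac a{48}\Phi_H\Phi_\chi,\\
P'&=\big(\beta a-2\langle1\rangle\big)P+P\langle N\rangle+N\langle P\rangle-\tfrac{11}6aNP+\tfrac a{48}\Phi_+(\Phi_H+\Phi_\chi),\\
4\Phi_{H,\chi}'&=-(3+r)\langle1\rangle\Phi_{H,\chi}+\langle N+r\rangle\Phi_{\chi,H},\\
4\Phi_+'&=\langle N-3\rangle\Phi_++\langle P\rangle(\Phi_H+\Phi_\chi).
\end{aligned}\tag{4.3}$$
At $\ell=0$ all functions equal 1, except that $\Phi_H(0)=h$.

The term $P\langle N\rangle$ describes a $W$ that emits a soft neutral boson. The term $N\langle P\rangle$ describes a $W$ that becomes neutral by emitting a soft $W$.

A scalar emits each $W^i$ with squared charge $\frac14$, and $B$ with squared charge $\frac r4$. Neutral emission interchanges $H$ and $\chi$. The scalar functions multiply single-logarithmic rates, so only their soft terms are needed.

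**Incoming legs.** Only the $W^3$ component of each photon enters the hard process. A gauge splitting of this leg leaves a $W$ along the beam, which fails the cut. Each incoming leg therefore supplies just its virtual factor. Together with the Born coupling, the two legs give
$$\Big(\frac{a(L)}a\Big)^2e^{-2S+2\beta aL}=e^{-2S}\tag{4.4}$$
to the stated accuracy.

**Wide-angle radiation.** Label the incoming legs 1, 2 and the outgoing legs 3, 4. Up to a factor common to all isospin indices, the four-boson tree amplitude is
$$A^{ijkl}=s\,\delta^{ij}\delta^{kl}+t\,\delta^{ik}\delta^{jl}+u\,\delta^{il}\delta^{jk}.\tag{4.5}$$
In particular $A^{3311}=s$ and $A^{3333}=0$. Denote the emission probability of a dipole by
$$[ij]=\frac{g^2\,d^3q}{(2\pi)^32q^0}\,\frac{2p_i\cdot p_j}{(p_i\cdot q)(p_j\cdot q)},$$
and set
$$\mathcal D=\bar\tau\big([13]+[24]\big)+\tau\big([14]+[23]\big).$$

On two triplets, $-T_i\cdot T_j$ is the contraction of the two indices minus their exchange. Apply it to (4.5), take the component $3311$ and divide by $s$. This gives 1 for the pairs 12 and 34, $\bar\tau$ for 13 and 24, and $\tau$ for 14 and 23. The virtual correction is therefore $-[12]-[34]-\mathcal D$. Its Coulomb phase drops out at this order because (4.5) is real.

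Real $W^3$ emission gives $[34]$.

For a real charged boson, one of the outgoing hard legs must be neutral. If it is leg 3, emission from legs 1, 2, 3, 4 involves $A^{1331}$, $A^{3131}$, $A^{3311}$, $A^{3333}$ respectively. Relative to the Born amplitude, the current is
$$\frac{p_3}{p_3\cdot q}-\bar\tau\frac{p_1}{p_1\cdot q}-\tau\frac{p_2}{p_2\cdot q}.$$
Squaring it and adding the case of a neutral leg 4 gives $\mathcal D-2\tau\bar\tau[12]$. The emitted $W$ must have rapidity $|y|<\eta_0$.

We integrate at fixed $\ell=\ln(k_T^2/M^2)$, in units of $a\,d\ell$. A complete dipole gives $L-\ell+\ln(2p_i\cdot p_j/s)$, so $\mathcal D$ gives $2(L-\ell)+G$. The part of $[12]$ inside the acceptance is $2\eta_0$.

The azimuthal average of $[13]$ is $dy/|1-e^{-2(y-\eta)}|$, and $y$ extends up to $\frac12(L-\ell)$. Its part outside the acceptance is
$$\tfrac12(L-\ell)-\eta_0-\tfrac12\ln\Big[\big(1-e^{-2(\eta_0-\eta)}\big)\big(1-e^{-2(\eta_0+\eta)}\big)\Big]=\tfrac12(L-\ell)-\tfrac12\ln\Lambda .$$
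This is even in $\eta$, so it holds for all four dipoles in $\mathcal D$. The three contributions are thus
$$\text{virtual: }-4(L-\ell)-G,\qquad W^3:\ L-\ell,\qquad W^\pm:\ L-\ell+F+G.\tag{4.6}$$

The multiples of $L-\ell$ are exactly those already counted in (4.4) and in two jets started at $L$. The virtual remainder $-G$ multiplies $P(L)^2$. The real remainder $F+G$ comes with a neutral hard jet, a charged hard jet and a charged soft jet, so it multiplies $N(L)P(L)P(\ell)$. Integration over $0<\ell<L$ gives (4.1).

**Other hard processes.** Hard processes involving scalars add incoherently and are not part of (4.1). At leading power, $\gamma\gamma\to\varphi^+\varphi^-$ vanishes for equal photon helicities, and it is at most $1/19$ of the unpolarized Born cross section. A splitting $\gamma\to H\chi$ along a beam has no tree vertex and first contributes at relative order $\alpha^3$. For equal helicities, the two-loop logarithms below are therefore those of the full cross section.

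## 5. $\mathcal O(\alpha)$ and $\mathcal O(\alpha^2)$ corrections

Put $\beta_h=\beta+h/48$ and $\kappa=(49-h)/48$. One iteration of (4.3) gives
$$N=1-\tfrac12a\ell^2+\beta_ha\ell,\qquad P=1-\kappa a\ell,$$
$$\Phi_+(\Phi_H+\Phi_\chi)=(1+h)\Big[1-\frac{3-h}{16}a\ell^2\Big].$$
At order $a^2$, the two highest powers of $\ell$ in $P'$ come from
$$\begin{aligned}
P\langle N-1\rangle&\to a^2\big(-\tfrac1{12}\ell^3+\tfrac14\beta_h\ell^2\big),\\
N\langle P\rangle-P\langle1\rangle&\to a^2\big(-\tfrac14\ell^3+(\tfrac12\beta_h+\tfrac14\kappa)\ell^2\big),\\
-\tfrac{11}6aNP&\to\tfrac{11}{12}a^2\ell^2,\\
\tfrac a{48}\Phi_+(\Phi_H+\Phi_\chi)&\to-\tfrac1{768}(1+h)(3-h)\,a^2\ell^2 .
\end{aligned}$$
Adding and integrating, we obtain
$$P(L)=1-\kappa aL-\tfrac1{12}a^2L^4+p_h\,a^2L^3+\dots,\qquad p_0=\frac{451}{768},\quad p_1=\frac{85}{144}.$$

With $2S=aL^2-\frac13\beta a^2L^3+\dots$, the relative corrections that follow from (4.1) are
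$$\delta^{(1)}=-aL^2+(F-2\kappa)\,aL,\tag{5.1}$$
$$\boxed{\;\delta^{(2)}=\frac13a^2L^4+\Big(C_h-\frac32F-\frac12G\Big)a^2L^3+\mathcal O(a^2L^2).\;}\tag{5.2}$$
Here $C_h=\frac13\beta+2\kappa+2p_h$, so that
$$C_0=\frac{4009}{1152},\qquad C_1=\frac{31}9 .$$

Exponentiating the one-loop correction would give $\frac12a^2L^4$, so it fails already for the leading logarithm. The reason is that neutral bosons radiate $W$'s of their own. With $x=aL^2/2$, a jet acquires an extra $W$ pair with probability $x^2/4$ through a hard $W^3$, and $x^2/12$ through a soft one. The two jets together remove $2x^2/3=a^2L^4/6$.

The first-order terms can be tested against Table 1 of [1], which has $h=0$. The fermionic part of (5.1) is $-2aL$. The real-emission terms of Section 4, with soft $Z$ bosons cut off at $M_Z$, give
$$\delta^Z=ac_W^2\Big[L^2+\Big(F+G-\frac{11}3+\ln c_W^2\Big)L\Big]+\frac{aL}{24}.\tag{5.3}$$

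The parameters of [3] give $a=0.01040$ and $c_W^2=0.7766$. We average over angles with the unpolarized transverse Born weight $(8\cosh2\eta+\cosh^{-2}\eta)\,d\eta$. The averages are $\bar F\simeq-0.89$ and $\bar G\simeq-1.71$ for $\theta_0=60^\circ$, and $\bar F\simeq0.93$ for $\theta_0=30^\circ$. Constant terms are not predicted, so the table below compares the changes when $\sqrt s$ is doubled.

**Table 1.** Change of the $\mathcal O(\alpha)$ corrections, in percentage points, from (2.1), (3.2), (5.1) and (5.3), and from the complete calculation in [1].

| $\theta_0$ | Quantity | 0.5→1 TeV, here | 0.5→1 TeV, [1] | 1→2 TeV, here | 1→2 TeV, [1] |
|---|---|---|---|---|---|
| $0^\circ$ | $\delta^{tot}$ | −1.08 | −2.26 | −1.08 | −1.44 |
| $0^\circ$ | $\delta^{Z}$ | 1.65 | 1.08 | 1.65 | 1.36 |
| $30^\circ$ | $\delta^{tot}$ | −14.1 | −12.3 | −18.1 | −17.6 |
| $60^\circ$ | $\delta^{tot}$ | −16.8 | −16.0 | −20.8 | −20.4 |
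| $60^\circ$ | $\delta^{Z}$ | 2.5 | 3.09 | 5.6 | 5.72 |
| $60^\circ$ | $\delta^{fermi}$ | −2.88 | −3.00 | −2.88 | −2.91 |

No parameter has been fitted. In every row the difference shrinks by a factor of about two or more at the higher energy, where it is at most about half a percentage point.

For the total cross section, the leading two-loop logarithm is only $+0.13\%$ at 2 TeV. The central region is much more sensitive. For $60^\circ<\theta<120^\circ$, the two terms of (5.2) are $+2.3\%$ and $+7.9\%$ at 1 TeV, and $+6.2\%$ and $+16\%$ at 2 TeV. At 2 TeV they amount to about half of the one-loop correction, with the opposite sign.

These terms do not yet give a 1% prediction in the central region. The complete one-loop result there exceeds (5.1) by a nearly constant 18 percentage points. Its product with $-aL^2$, about $-8\%$ at 2 TeV, indicates the size of the $a^2L^2$ term, which has not been computed here.

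## References

1. G. Jikia, *Electroweak gauge boson production at $\gamma\gamma$ collider*, hep-ph/9710459.
2. A. Denner, S. Dittmaier, R. Schuster, Nucl. Phys. B452 (1995) 80.
3. G. Jikia, hep-ph/9612380.
4. A. Bredenstein, S. Dittmaier, M. Roth, Eur. Phys. J. C44 (2005) 27; J. Jiang, P.-C. Lu, Z. Si, H. Zhang, X.-Y. Zhang, arXiv:2609.27451.
5. V. S. Fadin, L. N. Lipatov, A. D. Martin, M. Melles, hep-ph/9910338.
6. J. Chiu, A. Fuhrer, R. Kelley, A. V. Manohar, arXiv:0909.0012 and arXiv:0909.0947.
7. J. H. Kühn, F. Metzler, A. A. Penin, arXiv:0709.4055; with S. Uccirati, arXiv:1101.2563.
8. A. Denner, S. Rode, arXiv:2402.10503.
9. J. M. Lindert, L. Mai, arXiv:2604.14320.
10. M. Ciafaloni, P. Ciafaloni, D. Comelli, hep-ph/0007096 and arXiv:0802.0168.
11. A. V. Manohar, W. J. Waalewijn, arXiv:1802.08687.
12. C. W. Bauer, N. Ferland, arXiv:1601.07190.
13. J. Chen, T. Han, B. Tweedie, arXiv:1611.00788.
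14. S. Dittmaier, arXiv:2604.27995.
15. J. Bartels, L. N. Lipatov, K. Peters, hep-ph/0610303.
16. E. A. Kuraev, L. N. Lipatov, V. S. Fadin, Sov. Phys. JETP 44 (1976) 443.
17. M. Baillargeon, F. Boudjema, hep-ph/9308342; M. Baillargeon, G. Bélanger, F. Boudjema, hep-ph/9405359.
18. S. Catani, Yu. L. Dokshitzer, M. Olsson, G. Turnock, B. R. Webber, Phys. Lett. B269 (1991) 432; Yu. L. Dokshitzer, V. A. Khoze, A. H. Mueller, S. I. Troyan, *Basics of Perturbative QCD* (Editions Frontières, 1991).
19. J. R. Forshaw, M. H. Seymour, hep-ph/9908307.
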